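\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Lifts of tropical polytopes and cellular resolutions: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin and Yu showed that every lift to the Puiseux series field of the tropical polytope of a monomial ideal gives a cellular resolution of that ideal. We prove this by one induction, which removes the last vertex in a lexicographic order. The proof uses no topology and no projective transformations, and it takes place entirely over the Puiseux series field.
\end{abstract}

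\maketitle

\section{Introduction}

In this paper, we return to the cellular resolutions constructed in~\cite{BS} and~\cite{DY}, and show that their exactness comes from a single short exact sequence.

Let $K$ be the field of Puiseux series in $t$ with real exponents. The \textit{degree} of a nonzero series is its highest exponent, and a series is \textit{positive} if its leading coefficient is. This makes $K$ an ordered field, in which positive elements $\alpha,\beta$ satisfy
\begin{equation}\label{degree}
\deg(\alpha+\beta)=\max(\deg\alpha,\deg\beta),
\qquad
\deg\alpha<\deg\beta\ \Longrightarrow\ \alpha<\beta .
\end{equation}
A \textit{tropical polytope} $P\subset\TP^{d-1}=\RR^d/\RR(1,\ldots,1)$ is the set of $(\max,+)$-linear combinations of finitely many points~\cite{DS}, which we write with initial coordinate zero. To form a \textit{lift} $\overline{P}$, replace each of these points by a vector in $K^d$ whose coordinates are positive and have the given degrees, and take the convex hull.

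Develin and Yu~\cite[Theorem 3.2]{DY} proved that if the points are the exponents of the generators of a monomial ideal, then the bounded faces of $\overline{P}$ plus an orthant support a free resolution of the ideal. The lift $\ba\mapsto t^{\ba}$ gives the hull resolution of Bayer and Sturmfels~\cite[Theorem 2.5]{BS}. Both papers argue in the same way. In each multidegree, a linear functional cuts off the relevant faces, and a projective transformation turns these into the bounded faces of a second polyhedron. One then quotes the theorem that the bounded faces of a pointed polyhedron form a contractible complex; see~\cite[Exercise 4.27(a)]{BLSWZ}. That theorem carries the weight of the argument, and since it concerns real polyhedra, it also has to be transferred to $K$. The textbook treatment of the hull resolution in~\cite[Chapter 4]{MS} likewise rests on a contractibility lemma.

We keep the reduction to one multidegree and the linear functional from~\cite{BS} and~\cite{DY}. The projective transformation, the contractibility theorem, and the transfer are all replaced by Lemma~\ref{sweep}, whose proof needs only the vertex figure. We do not even assume that the chain complex of a polytope is exact.

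The closest precedent for this lemma is due to Eppstein and L\"offler~\cite[Theorem 5]{EL}. They computed the Euler characteristic of the faces of a real polyhedron below a hyperplane by removing the top vertex and passing to its vertex figure, a recursion they describe as dual to shelling. Removing top vertices is also the method of~\cite{BB} and~\cite{AB}, and lexicographic tie-breaking is familiar from linear programming. Our observation is that the recursion of~\cite{EL} is a short exact sequence of chain complexes, for any choice of signs and over any ordered field, and that the theorem of Develin and Yu follows at once.

We prove the lemma in Section~\ref{polyhedra} and the theorem in Section~\ref{resolutions}. Section~\ref{examples} contains two examples, and Section~\ref{further} a question.

\section{Polyhedra over the Puiseux series field}
\label{polyhedra}

In this section, $K$ may be any ordered field. A \textit{polyhedron} $Q\subset K^d$ is the solution set of finitely many linear inequalities, or equivalently the sum of a polytope and a finitely generated cone. Its faces include $Q$ and the empty face, which has dimension $-1$. A face is \textit{bounded} if it contains no ray, and it is then the convex hull of its vertices. These facts come from Fourier--Motzkin elimination, and so hold over $K$ just as over $\RR$; see~\cite[Lectures 1 and 2]{Z}.

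We recall the \textit{vertex figure} of $Q$ at a vertex $v$. Taking $v$ as the origin, let $g_1,\ldots,g_m\ge0$ be the inequalities of $Q$ that are tight at $v$. They define the cone spanned by $Q$. The nonempty faces of this cone, like the faces of $Q$ through $v$, are obtained by setting some of the $g_i$ to zero. The $g_i$ have no common zero except $v$, so slicing the cone by $\sum g_i=1$ gives a polytope $Q/v$ that meets each ray of the cone once. Thus we have a poset isomorphism
\[
\{\text{faces of $Q$ containing $v$}\}\longrightarrow\{\text{faces of $Q/v$}\},\qquad F\mapsto F/v,
\]
which lowers dimension by one. The face $F/v$ consists of one point from each open ray that starts at $v$ and meets $F$.

Next, fix a \textit{lexicographic order} on $K^d$: choose a list of linear functionals with no common zero except $0$, and write $y\prec z$ if the first of them not vanishing on $z-y$ is positive there. This is a total order, preserved by translations and positive scalings. Hence the least and greatest points of a nonempty polytope exist and are vertices, and an open ray starting at $v$ lies entirely before $v$ or entirely after it.

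For a point $p\in K^d$, let $Q_{\prec p}$ be the set of bounded faces of $Q$ whose vertices all precede $p$, including the empty face. Fix a commutative ring $k$. A \textit{chain complex on} $Q_{\prec p}$ is the free $k$-module on these faces, graded by dimension, with a differential
\[
\partial F=\sum_{F'\text{ a facet of }F}\varepsilon(F,F')\,F',
\]
where the $\varepsilon(F,F')=\pm1$ are any signs for which $\partial^2=0$. The empty face counts as the facet of a vertex.

\begin{lem}\label{sweep}
Suppose that the polyhedron $Q$ has a least point $q$, and that $q\prec p$. Then every chain complex $C$ on $Q_{\prec p}$ is exact.
\end{lem}

\begin{proof}
We induct on the number of faces in $Q_{\prec p}$, allowing $Q$ and $p$ to vary. The point $q$ is not interior to a segment in $Q$, so it is a vertex. Let $v$ be the last vertex of $Q$ that precedes $p$. If $v=q$, then $C$ is $k\xrightarrow{\pm1}k$, which is exact. So assume $q\prec v$.

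The faces in $Q_{\prec p}$ that miss $v$ are those in $Q_{\prec v}$, and they span a subcomplex $C'$. For a face $F$ of $Q$ that contains $v$, we claim that
\[
F\in Q_{\prec p}
\iff y\preceq v\text{ for all }y\in F
\iff F/v\in (Q/v)_{\prec v}.
\]
The second equivalence holds because each open ray from $v$ lies on one side of $v$. The first holds for bounded $F$ by the choice of $v$. If $F$ contains a ray with direction $r$, then $q+r\in Q$, so $r\succ0$ and $F$ contains $v+r\succ v$; thus both sides of the first equivalence fail.

By the claim, $F\mapsto F/v$ identifies the quotient in
\[
0\longrightarrow C'\longrightarrow C\longrightarrow C/C'\longrightarrow 0
\]
with a chain complex on $(Q/v)_{\prec v}$, shifted by one and carrying the signs inherited from $C$. Both $Q_{\prec v}$ and $(Q/v)_{\prec v}$ have fewer faces than $Q_{\prec p}$. The least point of $Q$ precedes $v$, and so does the least point of the polytope $Q/v$, since $Q/v$ meets the ray from $v$ through $q$. By induction $C'$ and $C/C'$ are exact, and therefore so is $C$.
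\end{proof}

\section{Cellular resolutions of monomial ideals}
\label{resolutions}

Let $I$ be a nonzero ideal of $S=k[x_1,\ldots,x_{d-1}]$, where $d\ge 2$, given by a finite set of monomial generators $x^{\ba}$. Let $P$ be the tropical polytope spanned by the points $(0,\ba)$. Write $y_0,\ldots,y_{d-1}$ for the coordinates on $K^d$, and for each generator choose any $\overline{\ba}\in K^d$ with positive coordinates of degrees $0,a_1,\ldots,a_{d-1}$. Put
\[
\overline{P}=\operatorname{conv}\{\overline{\ba}\},
\qquad
\overline{P}^+=\overline{P}+\bigl(\{0\}\times K_{\ge0}^{d-1}\bigr).
\]
We do not require the generators to be minimal, the lift to be generic, or the points $\overline{\ba}$ to lie in the hyperplane $y_0=1$.

Each vertex of $\overline{P}^+$ is some $\overline{\ba}$, and we label it $x^{\ba}$. A nonempty bounded face $F$ is labeled by the least common multiple $x_F$ of its vertex labels. Choose signs $\varepsilon$ on the bounded faces with $\partial^2=0$ and $\varepsilon(v,\emptyset)=1$ for all vertices $v$. (The usual signs will do: orient the faces, and let $\varepsilon(F,F')$ compare the orientation of $F$ with the one given by an outward vector at $F'$ followed by a positive basis for $F'$. This makes sense over any ordered field.) Let $\mathcal{F}_i$ be the free $S$-module with a generator of multidegree $x_F$ for each bounded $i$-face $F$. The \textit{cellular complex} is
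\begin{equation}\label{cellular}
\cdots\longrightarrow\mathcal{F}_1\longrightarrow\mathcal{F}_0\longrightarrow I\longrightarrow0,
\qquad
F\mapsto\sum_{F'}\varepsilon(F,F')\frac{x_F}{x_{F'}}F',
\end{equation}
where $F'$ runs over the facets of $F$, and $\mathcal{F}_0\to I$ sends each vertex to its label.

\begin{thm}[Develin and Yu]\label{main}
For every lift $\overline{P}$, the complex \eqref{cellular} is exact. That is, the bounded faces of $\overline{P}^+$ support a cellular resolution of $I$.
\end{thm}

\begin{proof}
We check exactness in each multidegree $\bb\in\NN^{d-1}$. If $x^{\bb}\notin I$, then no label divides $x^{\bb}$, and \eqref{cellular} is zero in degree $\bb$. So let $x^{\bb}\in I$. Set
\[
f(y)=t^{-b_1}y_1+\cdots+t^{-b_{d-1}}y_{d-1},
\]
order $K^d$ lexicographically by the list $f,y_0,\ldots,y_{d-1}$, and choose a point $p$ with $f(p)=t^{1/2}$. By \eqref{degree}, the positive series $f(\overline{\ba})$ has degree $\max_j(a_j-b_j)$. This is at most $0$ if $x^{\ba}$ divides $x^{\bb}$, and at least $1$ otherwise. Hence
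\[
\overline{\ba}\prec p\iff x^{\ba}\text{ divides }x^{\bb}.
\]

The degree $\bb$ part of \eqref{cellular} has a $k$-basis consisting of the elements $(x^{\bb}/x_F)F$ with $x_F$ dividing $x^{\bb}$, together with $x^{\bb}\in I$. Letting this last element stand for the empty face, we see that the degree $\bb$ part is a chain complex on $(\overline{P}^+)_{\prec p}$.

Since $f$ is positive on the nonzero vectors of the orthant, the least of the points $\overline{\ba}$ is the least point of $\overline{P}^+$. It precedes $p$, because some generator divides $x^{\bb}$. Lemma~\ref{sweep} now gives exactness.
\end{proof}

\section{Examples}
\label{examples}

Our first example follows the induction through a lift that is not simplicial.

\begin{ex}
Let $I=\langle x_2x_4,\,x_2x_3,\,x_1x_4,\,x_1x_3\rangle$, with the generators lifted to
\[
A=(1,1,t,1,t),\quad B=(1,1,t,t,1),\quad C=(1,t,1,1,t),\quad D=(1,t,1,t,1).
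\]
\end{ex}

\textit{Discussion:} Since $A+D=B+C$, the lift is a parallelogram. For $\bb=(1,1,1,1)$, the functional $f$ is constant on it, so it is the unique maximal bounded face of $\overline{P}^+$. The coordinates break the tie, giving $A\prec B\prec C\prec D$. Grouped by last vertex, the faces are
\[
\{\emptyset,A\},\quad\{B,AB\},\quad\{C,AC\},\quad\{D,BD,CD,ABDC\}.
\]
Each of the first three groups is the chain complex of a point, up to a shift. The fourth is that of a segment in the vertex figure at $D$, which the induction splits once more. The resolution is $0\to S\to S^4\to S^4\to I\to0$. \qed

\medskip

The second example shows why Lemma~\ref{sweep} asks for a least point.

\begin{ex}
Let $Q\subset K^2$ be the triangle with vertices $(0,-1)$, $(0,1)$, $(1,0)$ plus the ray in direction $(-1,0)$. Use the standard lexicographic order, and let $p=(1/2,0)$.
\end{ex}

\textit{Discussion:} The vertices preceding $p$ are $(0,\pm1)$. They are not joined by an edge, so no chain complex on $Q_{\prec p}$ over a field is exact. In Theorem~\ref{main}, the positivity of $f$ on the orthant rules this out. \qed

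\section{Further questions}
\label{further}

Unwinding the induction divides the faces whose labels divide $x^{\bb}$, together with the empty face, into pairs consisting of a face and one of its facets. This pairing depends on $\bb$. Develin and Yu ask how to find a small resolution among those coming from lifts, which suggests a related problem.

\begin{qn}
Can the pairings for different $\bb$ be coordinated so as to cancel the nonminimal summands of \eqref{cellular}?
\end{qn}

\end{document}
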